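\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbf A}
\newcommand{\Q}{\mathcal Q}
\newcommand{\N}{\mathcal N}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Global second-order Calder\'on--Zygmund estimates for quasilinear elliptic equations with general Dirichlet data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider equations $-\dv\A(\nabla u)=f$ of $p$-Laplace type with $u=\psi$ on the boundary. For all $1<p<\infty$ and $1<q\le2$ we give conditions on $\psi$ under which $f\in L^q$ implies $\A(\nabla u)\in W^{1,q}$ up to the boundary. For $p<2$ the condition is nonlinear, and the smoothness it requires tends to infinity as $p\to1$. Data of class $C^{1+s}$ suffice if $s>\frac{q-1}{q(p-1)}$, and do not suffice if $s<\frac{q-1}{q(p-1)}$. For $q=2$ the endpoint is admissible. In an arbitrary bounded convex domain, $C^{1,1}$ data suffice if $p>3/2$, and the number $3/2$ cannot be lowered.
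\end{abstract}

\section{Introduction}

This paper concerns the differentiability up to the boundary of the flux $\A(\nabla u)$ in the problem
\begin{equation}\label{ME}
-\dv\A(\nabla u)=f\quad\text{in }\Omega,\qquad u=\psi\quad\text{on }\partial\Omega,
\end{equation}
where $\Omega\subset\R^n$, $n\ge2$, is a bounded domain. The field $\A:\R^n\to\R^n$ is continuous, vanishes at the origin, and is $C^1$ elsewhere. Its Jacobian matrix is symmetric and, for some $1<p<\infty$ and $\Lambda\ge1$,
\begin{equation}\label{structure}
\Lambda^{-1}|\xi|^{p-2}I\le\partial_\xi\A(\xi)\le\Lambda|\xi|^{p-2}I\qquad\text{for }\xi\ne0 .
\end{equation}
The model is $\A(\xi)=|\xi|^{p-2}\xi$, but we assume neither isotropy nor homogeneity. A weak solution is a function $u\in\psi+W_0^{1,p}(\Omega)$ satisfying the equation in the sense of distributions.

Nonlinear Calder\'on--Zygmund theory has mostly dealt with the integrability of $\nabla u$. At that level Nguyen \cite{N} obtained global estimates in weighted Morrey spaces, on Reifenberg flat domains and under an optimal condition on $\psi$. The classical theorem for the Laplacian, however, bounds second derivatives, and its nonlinear form is
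\begin{equation}\label{CZ}
f\in L^q\quad\Longrightarrow\quad\A(\nabla u)\in W^{1,q}.
\end{equation}
Cianchi and Maz'ya \cite{CM} proved \eqref{CZ} for $q=2$, both locally and globally with homogeneous Dirichlet or Neumann conditions. Anisotropic operators were treated locally in \cite{GM}, and globally, again with homogeneous conditions, in \cite{ACCFM}. After the fractional estimates of \cite{AKM}, De Filippis, Kuusi and Mingione \cite{DKM1} recently established the local form of \eqref{CZ} for $1<q<2+\sigma_0$, with $\sigma_0=\sigma_0(n,p)>0$. Their paper \cite{DKM2} continues this study.

To our knowledge the global form of \eqref{CZ} has not been obtained for general $\psi$, even when $q=2$ and $\psi$ is smooth. The problem does not reduce to zero data by subtracting $\psi$, because the equation for $u-\psi$ degenerates at a value of the gradient that moves with $x$. We show that this difficulty is real, and that for $p<2$ the answer is not the one suggested by the linear theory.

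We write $\nu$ for the outer unit normal, $\nabla_T\psi=\nabla\psi-(\nabla\psi\cdot\nu)\nu$ for the tangential gradient, and $\|\cdot\|_q$ for the norm of $L^q(\Omega)$. Our aim is the estimate
\begin{equation}\label{main}
\|\A(\nabla u)\|_{W^{1,q}(\Omega)}\le C\big(\|f\|_q+\N\big),
\end{equation}
where $\N$ measures the boundary data. Whenever we assert \eqref{main}, it is for every $f\in L^q(\Omega)$ and every weak solution $u$ of \eqref{ME}. The constant $C$ depends only on $n,p,q,\Lambda,\Omega$ and on the exponent $r$ or $s$ in the statement.

\begin{theorem}[Sobolev data]\label{thm:sobolev}
Let $\Omega$ be of class $C^{1,1}$ and let $1<q\le2$. Then \eqref{main} holds in each of the following cases.
\begin{enumerate}
\item[(i)] $1<p\le2$, $\psi\in W^{2,2}(\Omega)$, and
\[
\N=\|\nabla\psi\|_p^{p-1}+\big\||\nabla_T\psi|^{p-2}\nabla_T\psi\big\|_{W^{1/2,2}(\partial\Omega)}<\infty .
\]
\item[(ii)] $p>2$, $\psi\in W^{2,r}(\Omega)$, and $\N=\|\psi\|_{W^{2,r}(\Omega)}^{p-1}$. Here $r=\frac{2n(p-1)}{n+2(p-2)}$ if $n\ge3$, and $r>2$ if $n=2$.
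\end{enumerate}
\end{theorem}

Because of the zeros of $\nabla_T\psi$, it is not evident that (i) covers all smooth data. The next theorem says how much smoothness is needed. For $s=k+\gamma$, with $k\ge0$ an integer and $0<\gamma\le1$, we write $C^s$ for $C^{k,\gamma}$.

\begin{theorem}[optimal H\"older data]\label{thm:holder}
Let $\Omega$ be smooth, $1<q\le2$, $s>0$, $\psi\in C^{1+s}(\R^n)$ and $\N=\|\psi\|_{C^{1+s}}^{p-1}$. Put
\[
s_q=\frac{q-1}{q(p-1)} .
\]
\begin{enumerate}
\item[(i)] If $1<p<2$, then \eqref{main} holds for $s>s_q$. For $q=2$ it also holds for $s=s_2$.
\item[(ii)] If $p\ge2$, then \eqref{main} holds for $s>1/2$.
\item[(iii)] Suppose that $1<p<2$ and $s<s_q$, or that $p\ge2$, $q=2$ and $s=1/2$. Then there are a smooth convex $\Omega$, data $\psi\in C^{1+s}(\R^n)$ and $f\in L^q(\Omega)$, and a weak solution of \eqref{ME} for the $p$-Laplacian, such that $|\nabla u|^{p-2}\nabla u\notin W^{1,q}(\Omega)$.
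\end{enumerate}
\end{theorem}

For convex domains no regularity of the boundary is required.

\begin{theorem}[convex domains]\label{thm:convex}
Let $\Omega$ be convex and $1<q\le2$. Suppose that $p>3/2$ and $\psi\in C^{1,1}(\R^n)$, or that $p>1$ and $\psi$ is affine. Then \eqref{main} holds with $\N=\|\nabla\psi\|_{W^{1,\infty}(\R^n)}^{p-1}$.
\end{theorem}

Since $s_2>1$ when $p<3/2$, Theorem~\ref{thm:holder}(iii) shows that the statement for $C^{1,1}$ data and $q=2$ is false for every such $p$.

Several questions remain open. We treat neither $q>2$, nor systems, nor the dependence of $\A$ on $(x,u)$ allowed in \cite{N}. We do not claim that the conditions of Theorem~\ref{thm:sobolev} are necessary for an individual $\psi$, or that Theorem~\ref{thm:holder}(ii) is optimal for $q<2$.

The proofs start, as in \cite{Gr,CM,GM,ACCFM}, from the null Lagrangian
\[
\Q(M)=\tr(M^2)-(\tr M)^2 .
\]
For $X=\A(\nabla u)$ one has $c|DX|^2\le f^2+\Q(DX)$. With zero data, $\int\Q(DX)$ is a boundary integral involving only $X$ and the curvature of $\partial\Omega$. With general data it contains second derivatives of $u$, and at first sight it is as large as $\int|DX|^2$.

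Our main observation is that, once $\psi$ is given, the trace of $X$ at each boundary point lies on a known curve. We extend this trace to a field $Y$ that stays on such curves inside $\Omega$. Then $DY$ is a matrix of rank at most one plus terms controlled by the data, and $\Q$ vanishes on matrices of rank one. In convex domains the same cancellation appears along the path from $\psi$ to $u$, and the curvature enters with a favourable sign. To pass to $q<2$ we use an obstacle problem in place of the Calder\'on--Zygmund decomposition. This is a nonlinear form of partial balayage \cite{GS}, and its advantage here is that it does not change the boundary data.

Section~\ref{sec:prelim} collects basic facts and states the key $L^2$ estimate, which is proved in Section~\ref{sec:L2}. Section~\ref{sec:Lq} contains the level set estimates and the proofs of the main theorems. A lemma on fractional powers of smooth functions is proved in the appendix.

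\section{Preliminaries and the key regularity result}\label{sec:prelim}

\subsection{Regularized operators}

For $0<\e\le1$ let $\A_\e=\A*\rho_\e-(\A*\rho_\e)(0)$, where $\rho_\e$ is a standard mollifier, and let $\A_0=\A$. Put $\sigma(\xi)=(\e+|\xi|)^{p-2}$. The matrix $\partial_\xi\A_\e(\xi)$ is symmetric and its eigenvalues are comparable to $\sigma(\xi)$. Hence
\begin{equation}\label{mono}
\begin{split}
|\A_\e(\xi)-\A_\e(\eta)|&\approx(\e+|\xi|+|\eta|)^{p-2}|\xi-\eta|,\\
(\A_\e(\xi)-\A_\e(\eta))\cdot(\xi-\eta)&\approx|\A_\e(\xi)-\A_\e(\eta)|\,|\xi-\eta| .
\end{split}
\end{equation}
Here and below, constants are independent of $\e$. We call \eqref{ME} with $\A_\e$ in place of $\A$ the $\e$-problem.

Let $\e>0$, $\partial\Omega\in C^{1,1}$, $f\in L^\infty$, and $\psi\in W^{2,m}(\Omega)$ for all $m<\infty$. The solution of the $\e$-problem is in $C^{1}(\overline\Omega)$ by \cite{Li}, and in $W^{2,2}_{\rm loc}$ by difference quotients. It therefore solves a linear nondivergence equation with continuous, uniformly elliptic coefficients, and so it belongs to $W^{2,2}(\Omega)$ \cite[Theorems 9.1, 9.15 and Lemma 9.16]{GT}. If $\Omega$, $f$ and $\psi$ are smooth, it belongs to $C^\infty(\overline\Omega)$.

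For such a solution put $X=\A_\e(\nabla u)$ and $a=\partial_\xi\A_\e(\nabla u)$. Then $DX=aD^2u$, and $\tr((DX)^2)=|a^{1/2}D^2u\,a^{1/2}|^2\ge c|DX|^2$. Thus
\begin{equation}\label{coercive}
c|DX|^2\le f^2+\Q(DX).
\end{equation}
Let $\Q(M,M')=\tr(MM')-\tr M\tr M'$. Integration by parts gives
\begin{equation}\label{null}
\int_\Omega\Q(DY,DZ)\,dx=0\qquad\text{for }Y\in W^{1,2}(\Omega;\R^n),\ Z\in W^{1,2}_0(\Omega;\R^n).
\end{equation}
In particular $\int_\Omega\Q(DY)\,dx$ depends only on the trace of $Y$.

\subsection{Lower order terms and stability}

Let $T_k$ denote truncation at the levels $\pm k$.

\begin{lemma}\label{lm:lower}
Let $\Omega$ be Lipschitz, $0\le\e\le1$ and $1<q\le2$. Let $u$ solve the $\e$-problem with $f\in L^1$, and suppose that $X=\A_\e(\nabla u)\in W^{1,q}(\Omega)$. Then for each $\delta>0$,
\[
\|X\|_q\le\delta\|DX\|_q+C_\delta\big(\|f\|_1+\|\nabla\psi\|_p^{p-1}+\e^{p-1}\big).
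\]
\end{lemma}

\begin{proof}
Let $M=\|f\|_1^{1/(p-1)}+\|\nabla\psi\|_p+\e$, which we may assume positive, and let $L\ge1$. Testing with $T_{LM}(u-\psi)$ gives
\[
\int_{\{|u-\psi|<LM\}}|\nabla u|^p\,dx\le CLM^p .
\]
By the Poincar\'e and Chebyshev inequalities, $|\{|u-\psi|\ge LM\}|\le CL^{1-p}$. Hence $S=\{|\nabla u|>LM\}$ also satisfies $|S|\le CL^{1-p}$. Outside $S$ we have $|X|\le C(LM)^{p-1}$. The H\"older and Sobolev inequalities give $\|X\|_{L^q(S)}\le C|S|^{1/(2n)}\|X\|_{W^{1,q}}$. It remains to take $L$ large.
\end{proof}

\begin{lemma}\label{lm:stable}
Let $u$ be a weak solution of \eqref{ME} with $f\in L^1$. Then $\nabla u_k\to\nabla u$ in measure in each of the following situations.
\begin{enumerate}
\item[(a)] $u_k$ solves \eqref{ME} with right-hand side $T_kf$.
\item[(b)] $f\in L^\infty$, and $u_k$ solves the $\e_k$-problem in $\Omega_k$ with data $f_k,\psi_k$ and is extended by $\psi_k$. Here $0\le\e_k\to0$, the open sets $\Omega_k$ increase to $\Omega$ or equal $\Omega$, $f_k\to f$ in $L^{p'}(\Omega)$, and $\psi_k\to\psi$ in $W^{1,p}(\Omega)$.
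\end{enumerate}
\end{lemma}

\begin{proof}
Put $e_k=(\A(\nabla u_k)-\A(\nabla u))\cdot\nabla(u_k-u)$. By \eqref{mono},
\[
|\nabla(u_k-u)|^p\le\delta|\nabla u|^p+C_\delta e_k\qquad\text{for every }\delta>0 .
\]
In case (a), testing with $T_1(u_k-u)$ gives $\int_{\{|u_k-u|<1\}}e_k\le\|f-T_kf\|_1$. Hence $T_1(u_k-u)\to0$ in $W_0^{1,p}$, which implies the claim.

In case (b), the $u_k$ are bounded in $W^{1,p}$. Choose $\phi_k\in W_0^{1,p}(\Omega_k)$ converging to $u-\psi$, and test both equations with $u_k-\psi_k-\phi_k$. Since $|\A_{\e_k}(\xi)-\A(\xi)|\le o(1)(1+|\xi|^{p-1})$ uniformly in $\xi$, we obtain $\int_\Omega e_k\to0$.
\end{proof}

In both situations the fluxes converge in measure. Uniform $W^{1,q}$ bounds for them, with $q>1$, therefore pass to the limit.

\subsection{The key regularity result}

\begin{proposition}\label{prop:key}
For $f\in L^\infty(\Omega)$, the solution of \eqref{ME} satisfies
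\begin{equation}\label{L2}
\|\A(\nabla u)\|_{W^{1,2}(\Omega)}\le C(\|f\|_2+\N)
\end{equation}
in each of the following settings: that of Theorem~\ref{thm:sobolev}; that of Theorem~\ref{thm:convex}; that of Theorem~\ref{thm:holder} with $p<2$ and $s=s_2$; and that of Theorem~\ref{thm:holder} with $p\ge2$ and $s>1/2$.
\end{proposition}

\section{Estimating the derivatives of the flux in $L^2$}\label{sec:L2}

\subsection{A comparison field}

Let $\partial\Omega\in C^{1,1}$. Extend $\nu$ to a Lipschitz field on $\overline\Omega$ with $|\nu|=1$ in a relative neighbourhood $U$ of $\partial\Omega$.

\begin{lemma}\label{lm:rankone}
Let $\e>0$, let $u\in C^1(\overline\Omega)\cap W^{2,2}(\Omega)$ solve the $\e$-problem, and put $X=\A_\e(\nabla u)$. Let $g\in W^{1,2}\cap L^\infty(\Omega;\R^n)$ have trace $\nabla_T\psi$ and satisfy $g\cdot\nu=0$ in $U$. Then
\begin{equation}\label{rankone}
\|DX\|_2\le C\big(\|f\|_2+\|X\|_2+\|\A_\e(g)\|_2+\|S\,Dg\|_2\big),
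\end{equation}
where $S=\sigma(g)$ if $p\le2$, and $S=(\e^{p-1}+|X|+|g|^{p-1})^{\frac{p-2}{p-1}}$ if $p\ge2$.
\end{lemma}

\begin{proof}
At each point of $U$, the map $\tau\mapsto\A_\e(g+\tau\nu)\cdot\nu$ is an increasing diffeomorphism of $\R$. We define $\tau$, $\xi$ and $Y$ in $U$ by
\[
\xi=g+\tau\nu,\qquad Y=\A_\e(\xi),\qquad Y\cdot\nu=X\cdot\nu .
\]
These are smooth functions of $(X,g,\nu)$, so they belong to $W^{1,2}\cap L^\infty$. On $\partial\Omega$ we have $\nabla u=g+(\partial_\nu u)\nu$. Therefore $\tau=\partial_\nu u$ and $Y=X$ on $\partial\Omega$.

Since $\xi-g$ is parallel to $\nu$, the second line of \eqref{mono} gives $|Y-\A_\e(g)|\le C|(Y-\A_\e(g))\cdot\nu|$. Hence
\begin{equation}\label{Y}
\sigma(\xi)|\xi|\approx|Y|\le C(|X|+|\A_\e(g)|).
\end{equation}
Also $|\xi|^2=|g|^2+\tau^2$. It follows that $\sigma(\xi)\le CS$, by this identity if $p\le2$ and by \eqref{Y} if $p\ge2$.

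With $a=\partial_\xi\A_\e(\xi)$ we have
\[
DY=a\nu\otimes\nabla\tau+E,\qquad E=a(Dg+\tau D\nu).
\]
Put $H=S|Dg|+|X|+|\A_\e(g)|$. Then $|E|+|Y|\le CH$. Differentiating the relation $Y\cdot\nu=X\cdot\nu$ gives
\[
(a\nu\cdot\nu)|\nabla\tau|\le|DX|+C|X-Y|+|E| .
\]
As $|a\nu|\le Ca\nu\cdot\nu$, we get $|a\nu\otimes\nabla\tau|\le C(|DX|+H)$.

Let $\zeta$ be a smooth cutoff supported in $U$ and equal to $1$ on $\partial\Omega$. Then $D(\zeta Y)=R+E'$, where $R$ has rank at most one, $|R|\le C(|DX|+H)$ and $|E'|\le CH$. We have $\Q(R)=0$, and $\zeta Y$ has the same trace as $X$. Thus
\[
\int_\Omega\Q(DX)=\int_\Omega\big(2\Q(R,E')+\Q(E')\big)\le C\int_\Omega(|DX|+H)H .
\]
Now \eqref{rankone} follows from \eqref{coercive} and Young's inequality.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key} in regular domains}

Put $d=\dist(\cdot,\partial\Omega)$. We shall use the following consequence of the Schauder estimates. If $\Omega$ is smooth and $1/2<s'<1$, then the harmonic function $\tilde\psi$ with the boundary values of $\psi$ satisfies
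\begin{equation}\label{harm}
|\nabla\tilde\psi|+d^{1-s'}|D^2\tilde\psi|\le C\|\psi\|_{C^{1+s'}} .
\end{equation}
In particular $\tilde\psi\in W^{2,2}(\Omega)$.

\medskip
\noindent\textbf{Case 1: $p\le2$.}
Let $\psi$ be as in Theorem~\ref{thm:sobolev}(i), and put $\beta_\e(\xi)=(\e+|\xi|)^{p-2}\xi$. These maps satisfy \eqref{mono}, so
\[
|\beta_\e(\xi)-\beta_\e(\eta)|\le C|\beta_0(\xi)-\beta_0(\eta)| .
\]
Therefore $\|\beta_\e(\nabla_T\psi)\|_{W^{1/2,2}(\partial\Omega)}\le C\N$. For fixed $\e>0$ the map $\beta_\e$ is Lipschitz, and hence acts continuously on $W^{1/2,2}(\partial\Omega)$. We can thus choose $\psi_\e\in C^\infty(\overline\Omega)$ with
\[
\|\psi_\e-\psi\|_{W^{2,2}(\Omega)}\le\e,\qquad\|\beta_\e(\nabla_T\psi_\e)\|_{W^{1/2,2}(\partial\Omega)}\le C\N+\e .
\]
Extend $\beta_\e(\nabla_T\psi_\e)$ to a field $G$ with $\|G\|_{W^{1,2}(\Omega)}\le C(\N+\e)$. After truncating $G$ and replacing it by $G-(G\cdot\nu)\nu$, we may assume that $G$ is bounded and that $G\cdot\nu=0$ in $U$.

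The field $g=\beta_\e^{-1}(G)$ is admissible in Lemma~\ref{lm:rankone} for the $\e$-problem with data $f,\psi_\e$. It satisfies $|\A_\e(g)|\le C|G|$ and $\sigma(g)|Dg|\le C|DG|$. Lemmas~\ref{lm:rankone} and \ref{lm:lower} give
\[
\|X\|_{W^{1,2}}\le C(\|f\|_2+\N+\e^{p-1}).
\]
Letting $\e\to0$ by Lemma~\ref{lm:stable}(b), we obtain \eqref{L2}.

Now let $p<2$, let $\Omega$ be smooth, and let $\psi\in C^{1+s_2}$. Since $s_2>1/2$, \eqref{harm} allows us to replace $\psi$ by $\tilde\psi$. Let $g_1,\dots,g_n\in C^{s_2}(\partial\Omega)$ be the components of $\nabla_T\psi$, and put $b_i=|g_i|^{p-2}g_i$. Lemma~\ref{lm:root}, applied in finitely many charts after multiplication by cutoff functions, gives
\[
\|b_i\|_{W^{1/2,2}(\partial\Omega)}\le C\|\psi\|_{C^{1+s_2}}^{p-1}.
\]
The map $(b_1,\dots,b_n)\mapsto\beta_0(g_1,\dots,g_n)$ is homogeneous of degree one. It is $C^1$ away from the origin because $1/(p-1)>1$. It is therefore Lipschitz, and \eqref{L2} follows from the case just treated.

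\medskip
\noindent\textbf{Case 2: $p\ge2$.}
Put $\vartheta=\frac{p-2}{p-1}$. Suppose first that $\psi\in W^{2,m}(\Omega)$ for all $m<\infty$, and that
\begin{equation}\label{K}
\big\||h|^\vartheta(|D^2\psi|+|\nabla\psi|)\big\|_2\le K\|h\|_{W^{1,2}}^\vartheta\qquad\text{for all }h\in W^{1,2}(\Omega).
\end{equation}
For $h=|\nabla\psi|^{p-1}$, the left side dominates $c\|h\|_{W^{1,2}}$. Hence $\||\nabla\psi|^{p-1}\|_{W^{1,2}}\le CK^{p-1}$, and in particular $\|\nabla\psi\|_p\le CK$.

We apply Lemma~\ref{lm:rankone} with $g=\nabla\psi-(\nabla\psi\cdot\nu)\nu$. By \eqref{K} and Young's inequality,
\[
\|S\,Dg\|_2\le CK\big(\e^{p-1}+\|X\|_{W^{1,2}}+K^{p-1}\big)^\vartheta\le\delta\|X\|_{W^{1,2}}+C_\delta(K+\e)^{p-1}.
\]
Together with Lemma~\ref{lm:lower} this gives
\[
\|X\|_{W^{1,2}}\le C\big(\|f\|_2+(K+\e)^{p-1}\big).
\]
By Lemma~\ref{lm:stable}(b), it remains to verify \eqref{K} with $K\le C\N^{1/(p-1)}$ for smooth approximations of the data.

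In the setting of Theorem~\ref{thm:sobolev}(ii) this follows from the H\"older and Sobolev inequalities. Indeed $\frac1r+\vartheta\frac{n-2}{2n}=\frac12$ if $n\ge3$, and $W^{1,2}$ embeds in every $L^m$, $m<\infty$, if $n=2$.

In the setting of Theorem~\ref{thm:holder}, we mollify $\psi$ and take the harmonic extension. Fix $1/2<s'<\min\{s,1\}$. The trace inequality on the level surfaces of $d$ gives $\int_\Omega d^{2s'-2}h^2\le C\|h\|_{W^{1,2}}^2$. Then \eqref{K} follows from \eqref{harm} and H\"older's inequality for the finite measure $d^{2s'-2}dx$.
\qed

\subsection{Proof of Proposition~\ref{prop:key} in convex domains}

We mollify $\psi$ and $f$, and exhaust $\Omega$ by smooth convex domains containing a fixed ball. The Poincar\'e, Sobolev and trace constants of these domains are uniformly bounded. By Lemma~\ref{lm:stable}(b), it is enough to estimate the solution $u\in C^\infty(\overline\Omega)$ of the $\e$-problem when $\Omega$, $f$ and $\psi$ are smooth.

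For $0\le t\le1$ put
\[
u_t=\psi+t(u-\psi),\qquad X_t=\A_\e(\nabla u_t),\qquad a=\partial_\xi\A_\e(\nabla u_t),
\]
and write $X=X_1$. On $\partial\Omega$ we have $\nabla(u-\psi)=\tau\nu$ for a scalar function $\tau$, and so $\dot X_t=\tau a\nu$. The divergence theorem gives
\begin{align*}
\frac{d}{dt}\int_\Omega\Q(DX_t)
&=2\int_{\partial\Omega}\big(\nu\cdot DX_t\,\dot X_t-(\dot X_t\cdot\nu)\dv X_t\big)\\
&=-2\int_{\partial\Omega}\tau\,\tr(M D^2u_t),\qquad M:=(a\nu\cdot\nu)\,a-a\nu\otimes a\nu .
\end{align*}
The matrix $M$ is positive semidefinite by the Cauchy--Schwarz inequality, and $M\nu=0$. Since $u-\psi$ vanishes on $\partial\Omega$, the tangential block of $D^2(u-\psi)$ is $\tau\,\mathrm{II}$, where $\mathrm{II}\ge0$ is the second fundamental form. Hence $\tau\tr(MD^2(u-\psi))\ge0$, and
\begin{equation}\label{reilly}
\int_\Omega\Q(DX)\le\int_\Omega\Q(DX_0)+C\int_{\partial\Omega}|D^2\psi|\,|\tau|\int_0^1\sigma(\nabla\psi+t\tau\nu)^2\,dt .
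\end{equation}
If $\psi$ is affine, the right side vanishes.

Otherwise $p>3/2$, that is, $2p-4>-1$. With $K=\|\nabla\psi\|_{W^{1,\infty}}$ we then have
\[
|\tau|\int_0^1(\e+|\nabla\psi+t\tau\nu|)^{2p-4}\,dt\le C(\e+K+|\nabla u|)^{2p-3}
\]
and
\[
\int_\Omega\Q(DX_0)=\int_{\partial\Omega}\big(\nu\cdot DX_0\,X_0-(X_0\cdot\nu)\dv X_0\big)\le CK(\e+K)^{2p-3}.
\]
By Young's inequality and the trace inequality, the right side of \eqref{reilly} is at most
\[
\int_{\partial\Omega}|X|^2+C(\e+K)^{2p-2}\le\delta\|DX\|_2^2+C_\delta\|X\|_2^2+C(\e+K)^{2p-2}.
\]
In both cases \eqref{coercive} and Lemma~\ref{lm:lower} complete the proof.
\qed

\section{Level set estimates and proofs of the main theorems}\label{sec:Lq}

\subsection{Level set estimates}

\begin{lemma}\label{lm:level}
Fix $\psi\in W^{1,p}(\Omega)$. Suppose that for every $h\in L^\infty(\Omega)$, the solution $v$ of \eqref{ME} with right-hand side $h$ has $\A(\nabla v)\in W^{1,2}(\Omega)$ and satisfies
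\begin{equation}\label{hyp}
|\{|D\A(\nabla v)|>\lambda\}|\le C_0\lambda^{-2}\|h\|_2^2+m(\lambda)\qquad\text{for }\lambda>\lambda_0,
\end{equation}
where $C_0\ge1$, $\lambda_0\ge0$ and the function $m$ do not depend on $h$. Here $D\A(\nabla v)$ denotes the derivative of the field $x\mapsto\A(\nabla v(x))$. Then for $1<q<2$ and $f\in L^\infty(\Omega)$, the solution of \eqref{ME} satisfies
\[
\|D\A(\nabla u)\|_q^q\le C(q)C_0\|f\|_q^q+|\Omega|\lambda_0^q+q\int_{\lambda_0}^\infty\lambda^{q-1}m(\lambda)\,d\lambda .
\]
\end{lemma}

\begin{proof}
Since $\partial_\xi\A$ is symmetric, $\A=\nabla F$ for a convex function $F\approx|\xi|^p$. Given $\lambda>\lambda_0$, let $v$ minimize
\[
\int_\Omega\big(F(\nabla v)+\lambda|v-u|\big)\,dx\qquad\text{over }\psi+W_0^{1,p}(\Omega),
\]
and put $E=\{u\ne v\}$. By the sum rule for subdifferentials, $-\dv\A(\nabla v)=h$, where $|h|\le\lambda$ and $h=\lambda\sgn(u-v)$ on $E$.

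Test the difference of the two equations with $T_\delta(u-v)/\delta$. By monotonicity, $\int(f-h)T_\delta(u-v)/\delta\ge0$. Letting $\delta\to0$ we get $\lambda|E|\le\int_E|f|$, and hence
\[
|E|\le\frac2\lambda\int_{\{|f|>\lambda/2\}}|f| .
\]
Almost everywhere outside $E$ we have $\nabla u=\nabla v$. Both fluxes are Sobolev functions, so also $D\A(\nabla u)=D\A(\nabla v)$ and $f=h$ there. In particular
\[
\|h\|_2^2\le\lambda^2|E|+\int_{\{|f|\le\lambda\}}f^2 .
\]
Applying \eqref{hyp} to $v$, we obtain
\[
|\{|D\A(\nabla u)|>\lambda\}|\le\frac{4C_0}\lambda\int_{\{|f|>\lambda/2\}}|f|+\frac{C_0}{\lambda^2}\int_{\{|f|\le\lambda\}}f^2+m(\lambda).
\]
Multiply by $q\lambda^{q-1}$ and integrate over $\lambda>\lambda_0$.
\end{proof}

\subsection{Global estimates in $W^{1,q}$}

By Lemma~\ref{lm:stable}(a), it suffices to prove \eqref{main} for bounded $f$.

\begin{proof}[\textbf{Proof of Theorems~\ref{thm:sobolev}, \ref{thm:holder}(ii) and \ref{thm:convex}}]
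For $q=2$ this is Proposition~\ref{prop:key}. That proposition and Chebyshev's inequality also give \eqref{hyp} with $\lambda_0=\N$ and $m(\lambda)=C\N^2\lambda^{-2}$. The case $q<2$ then follows from Lemmas~\ref{lm:level} and \ref{lm:lower}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:holder}(i)}]
If $s\ge s_2$, the preceding argument applies. So let $s_q<s<s_2$, which forces $q<2$. Put
\[
\gamma=s(p-1)\in\big(1-\tfrac1q,\tfrac12\big).
\]
The class \eqref{structure} is invariant under $\A\mapsto\mu^{1-p}\A(\mu\,\cdot)$ for $\mu>0$, so we may normalize $\|\psi\|_{C^{1+s}}\le1$ and prove \eqref{main} with $\N=1$. By Lemma~\ref{lm:stable}(b) we may also assume that $\psi$ is smooth, as long as the constants do not depend on this. All fluxes below then belong to $W^{1,2}(\Omega)$.

For $0<\ell<1$, mollify $\psi$ at scale $\ell$ with a kernel having sufficiently many vanishing moments. The resulting function $\psi_\ell$ satisfies
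\[
\ell^{-1}|\psi-\psi_\ell|+|\nabla(\psi-\psi_\ell)|\le C\ell^s,\qquad\|\psi_\ell\|_{C^{1+s_2}}\le C\ell^{s-s_2}.
\]
Let $h$ be bounded. Let $v$ and $w$ be the solutions with right-hand side $h$ and boundary data $\psi$ and $\psi_\ell$, and put $V=\A(\nabla v)$, $W=\A(\nabla w)$. By Proposition~\ref{prop:key},
\begin{equation}\label{W}
\|DW\|_2\le C(\|h\|_2+\ell^{\gamma-1/2}).
\end{equation}

Choose $0\le\eta\le1$ with $\eta=0$ for $d\le\ell$, $\eta=1$ for $d\ge2\ell$, and $|\nabla\eta|\le C/\ell$. Since $p<2$, \eqref{mono} gives $|V-W|^{p'}\le C(V-W)\cdot\nabla(v-w)$. Testing with $v-w-(1-\eta)(\psi-\psi_\ell)$, we find
\[
\|V-W\|_{p'}^{p'}\le C\ell^s\int_{\{d<2\ell\}}|V-W|\le C\ell^{s+1/p}\|V-W\|_{p'} .
\]
Thus $\|V-W\|_{p'}\le C\ell^{\gamma+1/p'}$. As $p'>2$, H\"older's inequality yields
\begin{equation}\label{VW}
\|V-W\|_{L^2(\{d<2\ell\})}\le C\ell^{\gamma+1/2}.
\end{equation}

Let $V_\e$ be the flux of the $\e$-problem with data $h,\psi$. Apply \eqref{null} with $Y=V_\e$ and $Z=\eta^2(V_\e-W)$. By \eqref{coercive} and Young's inequality,
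\[
\int_\Omega\eta^2|DV_\e|^2\le C\int_\Omega\big(h^2+|DW|^2+|\nabla\eta|^2|V_\e-W|^2\big).
\]
By Case 1 in Section~\ref{sec:L2}, with $\psi_\e=\psi$, the fields $V_\e$ are bounded in $W^{1,2}$. So they converge to $V$ in $L^2$. Letting $\e\to0$ and using \eqref{W} and \eqref{VW}, we obtain
\[
\int_{\{d>2\ell\}}|DV|^2\le C(\|h\|_2^2+\ell^{2\gamma-1}).
\]
Consequently
\[
|\{|DV|>\lambda\}|\le C\ell+C\lambda^{-2}(\|h\|_2^2+\ell^{2\gamma-1}).
\]
For $\lambda>1$ we take $\ell=\lambda^{-1/(1-\gamma)}$. This gives \eqref{hyp} with $\lambda_0=1$ and $m(\lambda)=C\lambda^{-1/(1-\gamma)}$. Since $q<1/(1-\gamma)$, Lemmas~\ref{lm:level} and \ref{lm:lower} finish the proof.
\end{proof}

\subsection{Optimality of the conditions on the data}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:holder}(iii)}]
Let $\Omega$ be a smooth bounded convex domain with $B_1\cap\{x_n>0\}\subset\Omega\subset\{x_n>0\}$. Write $X=|\nabla u|^{p-2}\nabla u$.

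\smallskip
\noindent\textbf{Case 1: $p<2$ and $s<s_q$.}
Put $P=p-1$. Choose an even integer $m$ so large that
\[
m>s,\qquad mP\ge1,\qquad\kappa:=m\Big(\frac{q-1}{s}-qP\Big)-1>0 .
\]
Let $\ell_j=2^{-j}$, $k_j=\ell_j^{-m/s}$ and $\delta_j=\ell_j^{\kappa/q}$. Then $k_j\ell_j\to\infty$ and
\begin{equation}\label{normal}
\delta_j^q\,\ell_j^{mPq+1}k_j^{q-1}=1 .
\end{equation}
Fix a nonzero $\chi\in C_c^\infty((1,2))$ and a large $j_0$. On $\overline\Omega$ define
\[
u=\frac{x_1^{m+1}}{m+1}+\sum_{j\ge j_0}\frac{\delta_j\ell_j^m}{k_j}\,\chi\Big(\frac{x_1}{\ell_j}\Big)\,e^{-\sqrt P\,k_jx_n}\sin(k_jx_1).
\]
The derivatives of order $i$ of the $j$th term are $O(\delta_jk_j^{i-1-s})$. Its $C^{1+s}$ norm is therefore $O(\delta_j)$, and $u\in C^{1+s}(\overline\Omega)$. We let $\psi$ be a $C^{1+s}$ extension of $u$ to $\R^n$.

On the strip $S_j=\Omega\cap\{\ell_j<x_1<2\ell_j\}$ we have $\nabla u=x_1^m(e_1+O(\delta_j))$. Hence
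\[
\partial_\xi\A(\nabla u)=|\nabla u|^{p-2}\big(I+(p-2)e_1\otimes e_1+O(\delta_j)\big),
\]
while
\[
D^2u=\delta_j\ell_j^mk_j\,\chi(x_1/\ell_j)\,e^{-\sqrt P\,k_jx_n}H+O(\ell_j^{m-1}).
\]
The only nonzero entries of the symmetric matrix $H$ are
\[
H_{11}=-\sin(k_jx_1),\qquad H_{1n}=H_{n1}=-\sqrt P\cos(k_jx_1),\qquad H_{nn}=P\sin(k_jx_1).
\]
Thus $|H|\approx1$ and $PH_{11}+H_{nn}=0$. Put $Z_j=\delta_j\ell_j^{mP}k_j|\chi(x_1/\ell_j)|e^{-\sqrt P\,k_jx_n}$. Since $mP\ge1$, we obtain
\[
|DX|\ge cZ_j-C,\qquad|\dv X|\le C\delta_jZ_j+C\qquad\text{on }S_j .
\]
By \eqref{normal}, $\int_{S_j}Z_j^q\approx1$. Outside the strips $X=|x_1|^{mP}e_1$, whose divergence is bounded. The field $X$ is continuous, and it is smooth away from $\{x_1=0\}$. It follows that $f=-\dv X$ belongs to $L^q(\Omega)$ in the sense of distributions, whereas $DX\notin L^q(\Omega)$.

\smallskip
\noindent\textbf{Case 2: $p\ge2$, $q=2$ and $s=1/2$.}
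Take $f=0$, and let $\psi$ agree near $\overline\Omega$ with a primitive of
\[
g(x_1)=4+\sum_{j\ge1}2^{-j/2}\cos(2^{j+4}x_1).
\]
This function satisfies $g\ge1$ and belongs to $C^{1/2}$. Its Fourier series shows that it does not belong to $W^{1/2,2}((-\frac12,\frac12))$.

The solution is in $C^1(\overline\Omega)$ by \cite{Li}, and $1\le|\nabla u|\le C$ on $B_1\cap\{x_n=0\}$. On this set $g=\partial_1u$ is therefore a Lipschitz function of $X$. If $X$ belonged to $W^{1,2}(\Omega)$, the trace theorem would give $g\in W^{1/2,2}((-\frac12,\frac12))$, a contradiction.
\end{proof}

\appendix
\section{Fractional powers of smooth functions}

The following lemma is an endpoint statement of fractional order, related to the results of Ghisi and Gobbino \cite{GG} on roots of smooth functions. The local scale $\lambda(x)$ in its proof is of the type used by Fefferman and Phong \cite{FP}.

\begin{lemma}\label{lm:root}
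Let $1<p<2$ and $s=\frac1{2(p-1)}$. If $g\in C^s(\R^{n-1})$ is real-valued and supported in the unit ball, then $b=|g|^{p-2}g$ satisfies
\[
\|b\|_{W^{1/2,2}(\R^{n-1})}\le C(n,p)\|g\|_{C^s}^{p-1}.
\]
\end{lemma}

\begin{proof}
Assume $\|g\|_{C^s}\le1$. By Plancherel's theorem, the squared seminorm is comparable to the sum, over the coordinate directions, of the integrals of the squared one-dimensional seminorms. So let $g$ be a function of one variable supported in $[-1,1]$. We must bound
\[
\iint\frac{|b(x)-b(y)|^2}{|x-y|^2}\,dx\,dy .
\]
Write $s=k+\gamma$ with $0<\gamma\le1$, and define
\[
\lambda(x)=\max_{0\le j\le k}|g^{(j)}(x)|^{1/(s-j)} .
\]
Then $|b|^2\le\lambda\le1$, and $\lambda=0$ outside $[-1,1]$.

Suppose that $\lambda(x)>0$, and put $\tilde g(y)=\lambda(x)^{-s}g(x+\lambda(x)y)$. We have $\max_{j\le k}|\tilde g^{(j)}(0)|=1$ and $[\tilde g^{(k)}]_{C^{0,\gamma}}\le1$. Hence there is $c=c(s)\in(0,1)$ such that, on $J=(-2c,2c)$, all derivatives of $\tilde g$ of order at most $k$ are bounded by $2$, and $|\tilde g^{(j)}|\ge1/2$ for one $j\le k$. In particular $\lambda\le C\lambda(x)$ on $J_x=x+\lambda(x)J$.

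Let $\tilde b=|\tilde g|^{p-2}\tilde g$. If $j=0$, then $\tilde b$ is H\"older continuous on $J$ with exponent $\min\{s,1\}>1/2$. If $j\ge1$, then $\tilde g$ is Lipschitz, and by Rolle's theorem $\tilde g'$ has at most $j-1$ zeros in $J$. In that case $\tilde b$ has bounded variation and is H\"older continuous with exponent $p-1$, so
\[
\int_{J\cap(J-t)}|\tilde b(y+t)-\tilde b(y)|^2\,dy\le C|t|^p .
\]
In both cases the $W^{1/2,2}(J)$ seminorm of $\tilde b$ is at most $C$. Scaling back, we get
\begin{equation}\label{local}
\iint_{J_x\times J_x}\frac{|b(y)-b(z)|^2}{|y-z|^2}\,dy\,dz\le C\lambda(x)^{2s(p-1)}=C\lambda(x).
\end{equation}

By Vitali's lemma there are points $x_i$ such that the intervals $|x-x_i|<c\lambda(x_i)$ cover $\{\lambda>0\}$, while the concentric intervals of one fifth of their length are disjoint. In particular $\sum_i\lambda(x_i)\le C$. Let $c'=c'(s)>0$ be small. Then every pair with $|x-y|<c'\max\{\lambda(x),\lambda(y)\}$ lies in some $J_{x_i}\times J_{x_i}$, so by \eqref{local} these pairs contribute at most $C$. The remaining pairs contribute at most
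\[
4\int_{\{\lambda>0\}}\lambda(x)\int_{|t|\ge c'\lambda(x)}\frac{dt}{t^2}\,dx\le\frac{16}{c'} .\qedhere
\]
\end{proof}

\end{document}
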